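\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, times}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\E{\operatorname{\mathbb E}}
\def\SS{{\mathbb S}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Transition points of the Kuramoto model on graphs.\\
Nonlinear stability and incoherence of finite networks for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiba and Medvedev showed that the incoherent state of the mean field Kuramoto model on a graphon is linearly stable between two transition points $K_c^-<0<K_c^+$. We prove nonlinear, global, and finite-size versions of their theorem. For every bounded graphon and every H\"older continuous even unimodal frequency density, the incoherent state attracts all small square integrable perturbations when $K_c^-<K<K_c^+$. We then turn to the network of $n$ oscillators. Suppose that the graphon is semidefinite and the density has a strict maximum, or that the graphon is arbitrary and the density has a nonnegative Fourier transform. Then all trajectories of a large network are incoherent on average over all long time intervals if and only if $|K|\le\min\{K_c^+,-K_c^-\}$. No relation between $n$ and the length of the interval is required, and sparse random graphs of diverging average degree are included. For the classical model with $0<K<K_c$, we prove that the long-time mean square of the order parameter is $O(n^{-1})$ for every initial condition, and that this order is optimal. The proofs rest on a nonlinear Plancherel identity for the M\"obius flow generated by the mean field.
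\end{abstract}

\section{Introduction}

A population of oscillators with disparate frequencies behaves incoherently when the interactions are weak, and develops a common rhythm when they are strong. The standard setting for studying this transition is the Kuramoto model (KM) \cite{Kur75}
\be\label{classKM}
\dot\theta_i=\omega_i+\frac Kn\sum_{j=1}^n\sin(\theta_j-\theta_i),\qquad i\in[n]:=\{1,\dots,n\}.
\ee
The phases $\theta_i$ lie in $\SS=\R/2\pi\mathbb Z$, and the frequencies $\omega_i$ are independent samples from an even unimodal density $g$. Coherence is measured by the order parameter $r(t)=|n^{-1}\sum_j e^{\ii\theta_j(t)}|$. Kuramoto predicted that synchronization sets in at $K_c=2/(\pi g(0))$. In simulations with $0<K<K_c$, the order parameter falls to the level $n^{-1/2}$ and then fluctuates there. Justifying this finite-size picture is among the open problems discussed by Strogatz \cite{Str00}.

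The rigorous theory has been concerned mostly with the mean field equation, which describes the limit $n\to\infty$. Strogatz and Mirollo \cite{StrMir91} identified $K_c$ as the threshold of linear stability of the incoherent state. Nonlinear stability under small perturbations with some smoothness in $\omega$ was proved by Chiba \cite{Chi15}, by Fernandez, G\'erard-Varet, and Giacomin \cite{FGG16}, and by Dietert \cite{Die16}. Dietert also obtained a global result. For data of finite energy, the order parameter is square integrable in time provided that
\be\label{Kec}
K<\frac{2}{\int_0^\infty|\hat g(t)|dt},\qquad \hat g(t):=\int_\R e^{\ii\omega t}g(\omega)d\omega .
\ee
This bound equals $K_c$ precisely when $\hat g\ge0$. That is the case for Gaussian and Cauchy densities, but not for all unimodal ones; $g=\frac34(1-\omega^2)_+$ is an example.

These theorems say little about \eqref{classKM} at large times, because the error bound in the mean field approximation grows exponentially in $t$. The known results on the long-time behavior of \eqref{classKM} treat phase locking at strong coupling, or coupling so weak, depending on $n$, that KAM theory applies; see \cite[\S1]{DieFer18}. The subcritical fluctuations have been computed by formal expansions \cite{Dai90,BuiCho07}. For identical oscillators driven by independent noises, Coppini \cite{Cop22} reached times $e^{o(n)}$ on homogeneous graphs. His proof uses a spectral gap, which is absent without noise.

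In this paper we study the KM on a weighted graph,
\be\label{KM}
\dot\theta_{i}=\omega_i+\frac Kn\sum_{j=1}^nW_{nij}\sin(\theta_{j}-\theta_{i}),\qquad i\in[n],
\ee
where the symmetric matrices $(W_{nij})$ converge to a graphon $W$ on $I^2$, $I=[0,1]$. Let $\cW$ be the operator on $L^2(I)$ with kernel $W$, and let $\zeta_{min}\le0\le\zeta_{max}$ be the extreme points of its spectrum. Set
\be\label{Kc}
K_c^+=\frac2{\pi g(0)\zeta_{max}},\qquad K_c^-=\frac2{\pi g(0)\zeta_{min}},\qquad
K_*=\min\{K_c^+,-K_c^-\}=\frac2{\pi g(0)\|\cW\|},
\ee
where $K_c^\pm=\pm\infty$ if the denominator vanishes. For $W\ge0$ we have $K_*=K_c^+$.

Chiba and Medvedev \cite{CM1} justified the mean field equation for \eqref{KM} on bounded time intervals. They proved that its incoherent state is linearly neutrally stable for $K\in[K_c^-,K_c^+]$ and unstable otherwise. In \cite{CM2} they proved decay for the linearized equation with analytic $g$ and analyzed the bifurcations formally, leaving nonlinear estimates aside. The finite-time mean field and continuum limits have since been extended to rough graphons and sparse graphs \cite{KVM18,Med19,JPS25}.

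We prove three results.

First, we treat the nonlinear mean field equation (Theorem~\ref{thm.stable}). For H\"older continuous $g$, any bounded $W$, and any $K\in(K_c^-,K_c^+)$, the incoherent state attracts all small $L^2$ perturbations. The perturbations need no smoothness. In several cases they need not be small either. This is so whenever $\cW$ is semidefinite. In particular, for the classical KM we replace \eqref{Kec} by the sharp condition $K<K_c$.

Second, we treat the finite network (Theorem~\ref{thm.main}). Let $\mu^n_t$ be the empirical measure of \eqref{KM}, $\mu_u$ the incoherent state, and $d$ the bounded Lipschitz distance. Suppose that $\hat g\ge0$, or that $\cW$ is semidefinite and $g$ has a strict maximum. Our main result is
\be\label{intro-main}
\lim_{n,T\to\infty}\ \sup_{\theta(0)\in\SS^n}\ \frac1T\int_0^Td(\mu^n_t,\mu_u)\,dt=0
\quad\Longleftrightarrow\quad |K|\le K_* .
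\ee
The limit is a joint one, so $T$ may be sent to infinity first. For the remaining pairs $(g,W)$ we give an explicit sufficient condition, which need not cover the whole interval.

Third, for \eqref{classKM} with $0<K<K_c$, we show that every solution satisfies
\be\label{intro-rate}
\frac1T\int_0^Tr(t)^2dt\le C\Big(\frac1T+\frac{Z_n}n\Big)\qquad\mbox{for all } T>0,
\ee
where $Z_n\ge0$ depends only on the frequencies and $\E Z_n\le1$ (Theorem~\ref{thm.rate}). The order $n^{-1}$ cannot be improved. To our knowledge, \eqref{intro-main} and \eqref{intro-rate} are the first estimates for the noiseless finite KM that hold for all times throughout the subcritical range $0<K<K_c$.

The method combines several known ideas. Oscillators in a common field move by M\"obius transformations \cite{WatStr94,MMS09}, which depend analytically on the frequency \cite{OttAnt08}. We measure phase distributions in the norm $\sum_l|c_l|^2/l$, for which Dietert \cite{Die16} observed that the nonlinear terms are skew-symmetric. The underlying Riccati equation is that of a Dirac (Krein) system, with the mean field as the potential and the frequency as the spectral parameter. Such systems obey a nonlinear Plancherel identity \cite{Den06,MTT03}. Our starting observation is that this identity limits the total contraction that a field can produce over all frequencies, and that the constant in it is exactly Kuramoto's. The network enters through a quadratic inequality, as in the circle criterion of control theory \cite{Zam66}.

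Section~\ref{sec.MF} sets up the mean field limit. Section~\ref{sec.field} contains the estimates for oscillators in a given field. They are applied to the mean field equation in Section~\ref{sec.stab} and to finite networks in Section~\ref{sec.finite}. Examples are given in Section~\ref{sec.ex}, and open questions in Section~\ref{sec.disc}.

\section{The mean field limit}\label{sec.MF}

As in \cite{CM1}, $g$ is a continuous even probability density that is nonincreasing on $\R^+$. The graphon $W\neq0$ is real, symmetric, measurable, and bounded. We put $M=1+|K|\sup|W|$.

Let $G=\SS\times\R\times I$. For probability measures on $G$, $d(\mu,\nu)$ is the supremum of $|\int\phi\,d(\mu-\nu)|$ over $1$-Lipschitz functions $\phi:G\to[0,1]$. This distance metrizes weak convergence. Let $\cM_g$ be the set of probability measures on $G$ with $(\omega,x)$-marginal $g(\omega)d\omega dx$. For $\mu\in\cM_g$, we write $\mu^{\omega,x}$ for the conditional law of the phase, which may be singular. The incoherent state $\mu_u\in\cM_g$ has uniform conditional laws.

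The solution of the mean field equation with data $\mu_0\in\cM_g$ is the image $\mu_t$ of $\mu_0$ under the flow of
\be\label{MF}
\begin{gathered}
\dot\theta=\omega+\im\big(h(t,x)e^{-\ii\theta}\big),\qquad \dot\omega=\dot x=0,\\
h(t,\cdot)=K\cW z(t,\cdot),\qquad z(t,x)=\int_\R\int_\SS e^{\ii\theta}d\mu_t^{\omega,x}(\theta)\,g(\omega)d\omega .
\end{gathered}
\ee
This is the characteristic form of the Vlasov equation in \cite{CM1}. Picard iteration for $\theta(t)-\theta(0)-\omega t$ in $L^\infty(\mu_0)$ yields a unique global solution. The field $h$ is continuous in $t$, and $|h|\le M$.

We now describe the finite networks. The diagonal entries $W_{nii}$ do not affect \eqref{KM}, and we set them to zero. We identify node $i$ with the interval $((i-1)/n,i/n]$. Then $(W_{nij})$ becomes a step kernel, with operator $\cW_n$, and $(e^{\ii\theta_i(t)})$ becomes a step function $u^n(t)$. Put
$$
h^n(t)=K\cW_nu^n(t),\qquad \mu^n_t=n^{-1}\sum_{i=1}^n\delta_{(\theta_i(t),\,\omega_i,\,i/n)} .
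$$
Our standing assumptions are
\be\label{assume}
\delta_n:=\sup_{|\phi|\le1}\|(\cW_n-\cW)\phi\|_{L^1(I)}\to0,\qquad
n^{-1}\sum_{i=1}^n\delta_{(\omega_i,\,i/n)}\to g(\omega)d\omega dx\quad\mbox{weakly}.
\ee
The first is convergence in the cut norm. The second holds almost surely for independent frequencies with density $g$.

The next lemma is a variant of known finite-time results \cite{CM1,KVM18,JPS25}; the norm in \eqref{assume} was used for this purpose in \cite{OliRei19,Cop22}. We give the proof because our initial phases may depend arbitrarily on the graph and the frequencies.

\begin{lem}\label{lem.MF}
Suppose $\mu^n_0\to\mu_0$ weakly along a subsequence. Then along this subsequence $d(\mu^n_t,\mu_t)\to0$ and $\|h^n(t)\|_{L^1}\to\|h(t)\|_{L^1}$, uniformly on every interval $[0,T]$.
\end{lem}

\begin{proof}
Let $x_n$ be uniform on $I$, and let $\vartheta_n(t)$ and $\varpi_n$ be the phase and the frequency of the node containing $x_n$. By Skorokhod's theorem, we may assume that $(\vartheta_n(0),\varpi_n,x_n)$ converges almost surely to a random point $(\vartheta(0),\varpi,x)$ with law $\mu_0$. Let $\vartheta(t)$ solve \eqref{MF}, and put $e_n(t)=\E d_\SS(\vartheta_n(t),\vartheta(t))$, where $d_\SS$ is arc length. With primes denoting an independent copy,
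$$
\E|h^n(t,x_n)-h(t,x)|\le|K|\delta_n+|K|\E|W(x_n,x_n')-W(x,x')|+Me_n(t).
$$
The middle term tends to zero. This is clear for continuous $W$, and follows in general by approximation in $L^1(I^2)$, since both pairs are uniform on $I^2$. Moreover,
$$
e_n(t)\le\E\min\big\{\pi,\,d_\SS(\vartheta_n(0),\vartheta(0))+T|\varpi_n-\varpi|\big\}
+\int_0^t\big(\E|h^n(s,x_n)-h(s,x)|+Me_n(s)\big)ds .
$$
Gronwall's inequality gives $\sup_{[0,T]}e_n\to0$, and both assertions follow.
\end{proof}

By \eqref{assume}, every sequence $(\mu^n_0)$ is tight and its limit points lie in $\cM_g$. This yields the following consequence.

\begin{cor}\label{cor.MF}
For every $\tau>0$,
$$
\limsup_{n\to\infty}\ \sup_{\theta(0)}\int_0^\tau\|h^n(t)\|_{L^1}dt\le\sup_{\mu_0\in\cM_g}\int_0^\tau\|h(t)\|_{L^1}dt .
$$
The same inequality holds with the integrands $d(\mu^n_t,\mu_u)$ and $d(\mu_t,\mu_u)$.
\end{cor}

\section{Oscillators in a given field}\label{sec.field}

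In this section $h:[0,T]\to\C$ is any continuous function with $|h|\le M$, and $\|h\|$ is its norm in $L^2(0,T)$. We write $P_y(\omega)=y/(\pi(\omega^2+y^2))$ for the Poisson kernel. Standard facts on the Hardy spaces $H^2(\C_\pm)$ and the Hilbert transform can be found in \cite{Gar07}.

\subsection{The M\"obius flow}

If $\dot\theta=\omega+\im(he^{-\ii\theta})$, then $e^{\ii\theta}$ solves
\be\label{Ric}
\dot v=\ii\omega v+\tfrac12(h-\bar hv^2).
\ee
We consider \eqref{Ric} for $|v|\le1$ and complex $\omega$. Its solutions satisfy
\be\label{disc}
\frac d{dt}(1-|v|^2)=-\re(\bar hv)(1-|v|^2)+2|v|^2\im\omega .
\ee
For real $\omega$, the flow map $\Phi^\omega_t:v(0)\mapsto v(t)$ is therefore a M\"obius automorphism of the unit disc.

Define two solutions of \eqref{Ric} by
$$
f^+(0,\omega)=0\quad(\im\omega\ge0),\qquad f^-(T,\omega)=0\quad(\im\omega\le0).
$$
The function $f^-(T-t,-\omega)$ is the solution $f^+$ for the field $-h(T-t)$, so statements about $f^+$ have counterparts for $f^-$. By \eqref{disc}, $1-|f^\pm|^2\ge e^{-MT}$. Both functions are holomorphic in $\omega$ and continuous up to the real axis. Further,
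\be\label{Duh}
f^+(t,\omega)=\frac12\int_0^te^{\ii\omega(t-s)}\big(h-\bar h(f^+)^2\big)ds,\qquad\mbox{whence}\qquad|f^\pm|\le\frac M{|\im\omega|}.
\ee

Let $\mathfrak h$ be the Hilbert space of sequences $(X_l)_{l\ge1}$ with $\|X\|_{\mathfrak h}^2=\sum_l|X_l|^2/l$. For $|v|,|w|<1$, put
$$
\kk(v)=(v,v^2,v^3,\dots),\qquad L(v,w)=\langle\kk(v),\kk(w)\rangle=-\log(1-v\bar w).
$$
The last expression defines $L$ whenever $|vw|<1$. If $v$ and $w$ solve \eqref{Ric} with frequencies $\omega$ and $\omega'$, then
$(v\bar w)\dot{}=\ii(\omega-\overline{\omega'})v\bar w+\frac12(1-v\bar w)(\bar hv+h\bar w)$. This gives an identity of Christoffel--Darboux type:
\be\label{CD}
\frac d{dt}L(v,w)=\ii(\omega-\overline{\omega'})\frac{v\bar w}{1-v\bar w}+\frac12(\bar hv+h\bar w).
\ee
In particular, for four solutions in the open disc with the same real frequency,
\be\label{isom}
\langle\kk(v_1)-\kk(v_2),\,\kk(v_3)-\kk(v_4)\rangle\quad\mbox{does not depend on }t .
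\ee

\subsection{The sum rule}

For $\im\omega\ge0$, let
$$
U(\omega)=\re\int_0^T\bar h(t)f^+(t,\omega)dt ,
$$
and let $\Lambda$ be the restriction of $U$ to $\R$. For real $\omega$, put $p=p(\omega)=f^-(0,\omega)$. By \eqref{disc} and \eqref{isom},
\be\label{Lam}
\Lambda(\omega)=-\log\big(1-|f^+(T,\omega)|^2\big)=\|\kk(f^+)-\kk(f^-)\|_{\mathfrak h}^2=\|\kk(p)\|_{\mathfrak h}^2\in[0,MT].
\ee
Part (a) of the next lemma is the nonlinear Plancherel identity. Parts (a) and (b) are classical in the theory of Krein systems \cite{Den06}, and we include their short proofs.

\begin{lem}\label{lem.sum}
\begin{enumerate}
\item[(a)] $U(\cdot+\ii y)=P_y*\Lambda$ for $y>0$, and $\int_\R\Lambda\,d\omega=\frac\pi2\|h\|^2$.
\item[(b)] For real $\omega$, the function $y\mapsto U(\omega+\ii y)+Ty$ is nondecreasing on $[0,\infty)$.
\item[(c)] If $u$ solves \eqref{Ric} with real $\omega$ and $|u|=1$, then
$$
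\int_0^T\re(\bar hu)dt=\Lambda(\omega)+2\log|1-\bar pu(0)|,\qquad
\Big|\int_0^T\re(\bar hu)dt\Big|\le\Lambda(\omega)+\log4 .
$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $U$ is bounded, harmonic, and continuous up to the boundary. Hence it is the Poisson integral of $\Lambda$. By monotone convergence, $\pi yU(\ii y)\to\int\Lambda$ as $y\to\infty$. On the other hand, \eqref{Duh} shows that $yf^+(t,\ii y)\to h(t)/2$ boundedly for $t>0$. Thus $\pi yU(\ii y)\to\frac\pi2\|h\|^2$.

(b) Let $\im\omega_0\ge0$ and $\epsilon\ge0$. Integrate \eqref{CD} with $v=f^+(\cdot,\omega_0+\ii\epsilon)$ and $w=f^-(\cdot,\bar\omega_0)$. Since $L(v,w)$ vanishes at $t=0$ and at $t=T$,
\be\label{Uw}
U(\omega_0+\ii\epsilon)+\int_0^T\re(\bar hw)dt=2\epsilon\int_0^T\re\frac{v\bar w}{1-v\bar w}\,dt\ge-\epsilon T .
\ee
Taking $\epsilon=0$ shows that the integral on the left equals $-U(\omega_0)$. This proves (b).

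(c) Integrate the real part of \eqref{CD} for the pair $(u,f^-)$, and use $\int_0^T\re(\bar hf^-)dt=-\Lambda$, which was just shown. This gives the identity. Since $\Lambda=-\log(1-|p|^2)$, its right-hand side is at most
$\log\frac{1+|p|}{1-|p|}=\Lambda+2\log(1+|p|)$ in absolute value.
\end{proof}

\subsection{The response of a population}

The following Bessel inequality is closely related to the energy estimate in \cite{Die16}.

\begin{lem}\label{lem.Bessel}
Let $(\nu_\omega)_{\omega\in\R}$ be a measurable family of complex measures of total mass zero, supported in one compact subset of the open disc. Assume that their total variations are locally integrable in $\omega$. Put
$$
X(t,\omega)=\int\kk\big(\Phi_t^\omega(w)\big)d\nu_\omega(w).
$$
Then $\|X(t,\omega)\|_{\mathfrak h}$ does not depend on $t$. If $l\ge1$ and $X_l(t,\cdot)\in L^1(\R)$ for all $t$, then
$$
\int_0^T\Big|\int_\R X_l(t,\omega)d\omega\Big|^2dt\le2\pi\int_\R\|X\|_{\mathfrak h}^2\,d\omega .
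$$
\end{lem}

\begin{proof}
Integrate \eqref{CD} against $\nu_\omega\otimes\bar\nu_{\omega'}$. The last term drops out because the masses are zero, and we obtain
$$
\frac d{dt}\langle X(t,\omega),X(t,\omega')\rangle=\ii(\omega-\omega')\sum_{m\ge1}X_m(t,\omega)\overline{X_m(t,\omega')} .
$$
The case $\omega=\omega'$ is the first assertion. For the second, we may assume that $\int\|X\|^2_{\mathfrak h}d\omega<\infty$. By Fatou's lemma, we may also assume that $\nu_\omega=0$ outside a bounded interval. Divide the identity by $\ii(\omega-\omega')$, integrate over $t\in[0,T]$ and $|\omega-\omega'|>\epsilon$, and let $\epsilon\to0$. The series is dominated by a constant times the product of the total variations of $\nu_\omega$ and $\nu_{\omega'}$. Hence
$$
\sum_{m\ge1}\int_0^T\Big|\int_\R X_m\,d\omega\Big|^2dt
=\bigg[\mathrm{p.v.}\iint\frac{\langle X(t,\omega),X(t,\omega')\rangle}{\ii(\omega-\omega')}\,d\omega d\omega'\bigg]_{t=0}^{t=T}.
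$$
The Hilbert transform is an isometry of $L^2(\R;\mathfrak h)$. So each of the two boundary terms is at most $\pi\int\|X\|_{\mathfrak h}^2d\omega$ in absolute value.
\end{proof}

Write $\psi\in L^2(\R)$ as $\psi=\psi_++\psi_-$ with $\psi_\pm\in H^2(\C_\pm)$. For $\psi=g$, this decomposition is
\be\label{def-D}
g_-(\omega)=\overline{g_+(\omega)}=\frac{D(\ii\omega)}{2\pi},\qquad D(\lambda):=\int_\R\frac{g(s)ds}{\lambda-\ii s}\quad(\re\lambda>0).
\ee
Here $D$ is the function that governs the linear theory in \cite{CM1}, and $D(\ii\omega)$ denotes its boundary values, which belong to $L^2(\R)$.

By \eqref{Lam} and Lemma~\ref{lem.sum}(a) applied on $[0,t]$, the bounded holomorphic function $f^+(t,\cdot)$ has square integrable boundary values. Thus $f^\pm(t,\cdot)^l\in H^2(\C_\pm)$ for $l\ge1$, and
\be\label{orth}
\int_\R\psi_+(f^+)^l\,d\omega=\int_\R\psi_-(f^-)^l\,d\omega=0 .
\ee

Now let $(\sigma_\omega)$ be any measurable family of probability measures on the unit circle, describing the initial phases. Define
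$$
c_l(t,\omega)=\int\Phi^\omega_t(w)^ld\sigma_\omega(w),\qquad z(t)=\int_\R c_1(t,\omega)g(\omega)d\omega,\qquad
E(\omega)=\sum_{l\ge1}\frac{|c_l(0,\omega)|^2}l\in[0,\infty].
$$

\begin{lem}\label{lem.resp}
For $\psi\in L^1(\R)\cap L^2(\R)$ and $l\ge1$,
\begin{align}
\int_0^T\Big|\int_\R\psi\,(f^+)^l\,d\omega\Big|^2dt&\le2\pi\int_\R|\psi_-|^2\Lambda\,d\omega\le\pi^2\|\psi_-\|_\infty^2\|h\|^2,\label{resp1}\\
\int_0^T\Big|\int_\R\psi\,\big(c_l-(f^+)^l\big)d\omega\Big|^2dt&\le2\pi\int_\R|\psi|^2E\,d\omega.\label{resp2}
\end{align}
\end{lem}

\begin{proof}
For \eqref{resp1}, apply Lemma~\ref{lem.Bessel} to $\nu_\omega=\psi_-(\omega)(\delta_0-\delta_{p(\omega)})$, and use \eqref{orth}, \eqref{Lam}, and Lemma~\ref{lem.sum}(a). For \eqref{resp2}, take $\nu_\omega=\psi(\omega)(\sigma^s_\omega-\delta_0)$, where $\sigma_\omega^s$ is the image of $\sigma_\omega$ under $w\mapsto sw$ with $s<1$. Then $\|X\|_{\mathfrak h}^2\le|\psi|^2E$, and we let $s\to1$.
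\end{proof}

To handle all initial conditions of a finite network, we need a bound that survives when $E=\infty$. The difficulty is that oscillators may follow repelling trajectories of \eqref{Ric} for a long time. The next lemma shows that this costs only a logarithm.

\begin{lem}\label{lem.rough}
Suppose $D(\ii\,\cdot)\in L^\infty(\R)$ and $T\ge2$. Then for every family $(\sigma_\omega)$,
$$
\int_0^T|z|^2dt\le\frac1{2\pi}\int_\R|D(\ii\omega)|^2\Lambda(\omega)d\omega+C\log T,
$$
where $C$ depends only on $g$ and $M$.
\end{lem}

\begin{proof}
We first move the oscillators into the open disc. Let $u$ be a solution on the unit circle with real frequency $\omega$. Let $t_0$ be the first time at which $|(\Phi^\omega_t)'(u(0))|$ attains its maximum over $[0,T]$. Let $v$ be the solution with the same frequency and $v(t_0)=(1-T^{-1})u(t_0)$.

For any $t\in[0,T]$, the M\"obius map $\Psi=\Phi^\omega_t\circ(\Phi^\omega_{t_0})^{-1}$ satisfies $|\Psi'(u(t_0))|\le1$. We have $|\Psi'(w)|=(1-|a|^2)/|1-\bar aw|^2$ for some $|a|<1$, and
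$$
|1-\bar au(t_0)|\le|1-\bar av(t_0)|+T^{-1}\le2|1-\bar av(t_0)| .
$$
Hence $|\Psi'(v(t_0))|\le4$. The identity $|\Psi(w)-\Psi(w')|^2=|\Psi'(w)\Psi'(w')|\,|w-w'|^2$ now gives $|v(t)-u(t)|\le2/T$ on $[0,T]$. Let $\E_\omega$ denote the average over $u(0)$ with respect to $\sigma_\omega$, and put $\tilde z=\int g\,\E_\omega v\,d\omega$. Then
\be\label{ztilde}
\int_0^T|z|^2dt\le\int_0^T|\tilde z|^2dt+4 .
\ee

By \eqref{disc}, $1-|v(0)|^2\ge T^{-1}e^{-MT}$. We may therefore apply Lemma~\ref{lem.Bessel} to
$$
\nu_\omega=g(\omega)\E_\omega\delta_{v(0)}-g_+(\omega)\delta_0-g_-(\omega)\delta_{p(\omega)} .
$$
By \eqref{orth}, $\int X_1d\omega=\tilde z$. Also $X=\E_\omega(g_+\xi^++g_-\xi^-)$, where $\xi^\pm=\kk(v)-\kk(f^\pm)$. Since $g_-=\bar g_+$ and $g_++g_-=g$,
\be\label{Pyth}
\|g_+\xi^++g_-\xi^-\|_{\mathfrak h}^2=|g_+|^2\|\xi^+-\xi^-\|_{\mathfrak h}^2+2g\re\big(g_+\langle\xi^+,\xi^-\rangle\big).
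\ee
The first term equals $|D(\ii\omega)|^2\Lambda/(2\pi)^2$ by \eqref{Lam}. By \eqref{isom}, we may evaluate the inner product in the second term at $t_0$. There $|L(v,w)|\le\log T+\pi/2$ for every $|w|\le1$. Thus
$$
|\langle\xi^+,\xi^-\rangle|\le3(\log T+\pi/2)+B(\omega),\qquad B(\omega):=\max_{t\in[0,T]}\big|L\big(f^+(t,\omega),f^-(t,\omega)\big)\big| .
$$
Since $g_+$ is bounded, the lemma follows from \eqref{ztilde}, \eqref{Pyth}, Jensen's inequality, and Lemma~\ref{lem.Bessel}, once we show that $\int gB\,d\omega\le C\log T$.

For fixed $t$, the function $\phi(\omega)=f^+(t,\omega)\overline{f^-(t,\bar\omega)}$ is holomorphic in $\C_+$, and $\sup|\phi|<1$. Hence $\re(1-\phi)^{-1/2}$ is a bounded positive harmonic function. On the real axis it dominates a constant multiple of $e^{|L(f^+,f^-)|/2}$, because $|\arg(1-\phi)|\le\pi/2$ and $|1-\phi|\le2$. For each integer $m$, \eqref{Duh} gives $|\phi(m+2\ii M)|\le1/4$. The Poisson formula at this point yields
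$$
\int_m^{m+1}e^{|L(f^+(t,\omega),f^-(t,\omega))|/2}d\omega\le C .
$$
By \eqref{CD}, $L(f^+,f^-)$ is $M$-Lipschitz in $t$. Summing over integer $t\in[0,T]$ gives $\int_m^{m+1}e^{B/2}d\omega\le CT$. By Jensen's inequality, $\int_m^{m+1}B\,d\omega\le C\log T$. Finally, $\sum_m\max_{[m,m+1]}g\le1+2g(0)$ because $g$ is unimodal.
\end{proof}

\section{Nonlinear stability}\label{sec.stab}

We return to \eqref{MF}. Let $\|\cdot\|_T$ and $(\cdot,\cdot)_T$ be the norm and the inner product of $L^2((0,T)\times I)$. We apply Section~\ref{sec.field} to each field $h(\cdot,x)$, with $\sigma_\omega=\mu_0^{\omega,x}$. This defines $\Lambda(\omega,x)$, $c_l(t,\omega,x)$, and $E(\omega,x)$. Put
$$
S=\iint\Lambda\,d\omega dx=\frac\pi2\|h\|_T^2,\qquad \cE^2=\iint E\,g\,d\omega dx .
$$
The number $\cE$ measures the initial perturbation. If $\mu_0$ has conditional density $\rho^0$, then Parseval's identity gives
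$$
\cE^2\le\pi\int_G\big(\rho^0-(2\pi)^{-1}\big)^2g\,d\theta d\omega dx .
$$

\subsection{Global estimates}

The operator inequality $(\cW-\zeta_{max})(\cW-\zeta_{min})\le0$ and the relation $h=K\cW z$ imply
\be\label{sector}
\frac2\pi S=\|h\|_T^2\le\alpha\re(h,z)_T+\beta\|z\|_T^2,\qquad
\alpha:=K(\zeta_{max}+\zeta_{min}),\quad\beta:=K^2|\zeta_{max}\zeta_{min}| .
\ee
Define
\be\label{def-q}
q(\omega)=1-\frac\pi2\alpha g(\omega)-\frac\beta4|D(\ii\omega)|^2,\qquad
q_*(\omega)=1-\frac\pi2|\alpha|g(\omega)-\frac\beta4|D(\ii\omega)|^2 .
\ee
If $\beta>0$ and one of these functions is positive a.e., then $D(\ii\,\cdot)$ is bounded. If $\beta=0$, no estimate of $\|z\|_T$ is needed in the next two proofs.

\begin{lem}\label{lem.global}
If $\operatorname{ess\,inf}q>0$, then $\|h\|_T\le C\cE$, with $C$ independent of $T$ and $\mu_0$.
\end{lem}

\begin{proof}
Expand the logarithm in Lemma~\ref{lem.sum}(c) and average over $\sigma_\omega$. Its mean is $-\re\sum_lc_l(0)\bar p^{\,l}/l$, which is at most $(E\Lambda)^{1/2}$ in absolute value by \eqref{Lam}. Therefore
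$$
\Big|\re(h,z)_T-\iint g\Lambda\Big|\le2\cE\,(g(0)S)^{1/2}.
$$
By Lemma~\ref{lem.resp} with $\psi=g$ and $l=1$,
$$
\|z\|_T\le\Big(\frac1{2\pi}\iint|D(\ii\omega)|^2\Lambda\Big)^{1/2}+(2\pi g(0))^{1/2}\cE .
$$
Substituting into \eqref{sector} gives $\iint q\Lambda\le C(\cE S^{1/2}+\cE^2)$. Hence $S\le C\cE^2$.
\end{proof}

\begin{lem}\label{lem.all}
If $q_*>0$ a.e., then $\displaystyle\lim_{T\to\infty}\ \sup_{\mu_0\in\cM_g}T^{-1}\|h\|_T^2=0$.
\end{lem}

\begin{proof}
Lemma~\ref{lem.sum}(c) gives
\be\label{work}
|\re(h,z)_T|\le\iint g\Lambda+\log4 .
\ee
Together with Lemma~\ref{lem.rough} and \eqref{sector}, this yields $\iint q_*\Lambda\le C\log T$ for $T\ge2$. Since $\Lambda\le MT$, for every $\epsilon>0$ we have
$$
S\le C\epsilon^{-1}\log T+MT\,\big|\{q_*<\epsilon\}\big| .
$$
The set $\{q_*<1/2\}$ has finite measure because $1-q_*\in L^1(\R)$. Hence $|\{q_*<\epsilon\}|\to0$ as $\epsilon\to0$. Divide by $T$, let $T\to\infty$, and then let $\epsilon\to0$.
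\end{proof}

\begin{lem}\label{lem.q}
Suppose that $\cW$ is semidefinite or that $\hat g\ge0$. If $|K|<K_*$, then $\operatorname{ess\,inf}q_*>0$. If $|K|=K_*$ and $g(\omega)<g(0)$ for $\omega\ne0$, then $q_*>0$ a.e. The last condition on $g$ is automatic when $\hat g\ge0$.
\end{lem}

\begin{proof}
Put $a=|K|/K_*$ and $b=|K|/\max\{K_c^+,-K_c^-\}\le a$. Then
$$
q_*(\omega)=1-(a-b)\frac{g(\omega)}{g(0)}-ab\,\frac{|D(\ii\omega)|^2}{(\pi g(0))^2} .
$$
If $\cW$ is semidefinite, then $b=0$ and the claims are clear. If $\hat g\ge0$, then $\hat g$ is integrable and $D(\lambda)=\int_0^\infty e^{-\lambda t}\hat g(t)dt$. Thus $\pi g(\omega)\le|D(\ii\omega)|<\pi g(0)$ for $\omega\neq0$. It follows that $q_*\ge(1-a)(1+b)$, with strict inequality when $\omega\ne0$ and $K\ne0$.
\end{proof}

\subsection{Small perturbations}

\begin{lem}\label{lem.local}
Let $g$ be H\"older continuous on $\R$, and let $K\in(K_c^-,K_c^+)$. There are $\cE_0,C>0$ such that $\cE\le\cE_0$ implies $\|h\|_T\le C\cE$ for all $T$.
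\end{lem}

\begin{proof}
By the Plemelj--Privalov theorem, $D$ extends continuously to $\re\lambda\ge0$ and vanishes at infinity. As in \cite{CM1}, for $a>0$ and real $b$,
$$
\im D(a+\ii b)=\int_0^\infty\frac{s}{a^2+s^2}\big(g(b+s)-g(b-s)\big)ds .
$$
For $b\ne0$ the integrand has one sign and is not identically zero, and its modulus increases as $a\downarrow0$. So $D(a+\ii b)\notin\R$ for $a\ge0$ and $b\neq0$. For $b=0$ we have $0<D(a)\le\pi g(0)$. Thus $1-\frac K2\zeta D(\lambda)\ne0$ whenever $\re\lambda\ge0$ and $\zeta\in[\zeta_{min},\zeta_{max}]$. By compactness,
\be\label{resolvent}
C_0:=\sup_{\re\lambda\ge0}\big\|\big(1-\tfrac K2D(\lambda)\cW\big)^{-1}\big\|<\infty .
\ee

Next we compare the nonlinear and the linear response to a single field $h$. Let $f^0(t,\omega)=\frac12\int_0^te^{\ii\omega(t-s)}h(s)ds$, and put
$$
N_\psi=\int\psi f^+d\omega,\qquad N^0_\psi=\int\psi f^0d\omega .
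$$
The map $h\mapsto N_g^0$ is a Volterra convolution with Laplace symbol $D/2$. For $\epsilon>0$, let $g_\epsilon=P_\epsilon*g$. The function \eqref{def-D} for this density is $D(\lambda+\epsilon)$. Put $\eta=\sup_{\re\lambda\ge0}|D(\lambda)-D(\lambda+\epsilon)|$, so that $\eta\to0$ as $\epsilon\to0$. By \eqref{resp1} and by Plancherel's theorem, respectively,
$$
\|N_{g-g_\epsilon}\|\le\tfrac\eta2\|h\|,\qquad\|N^0_{g-g_\epsilon}\|\le\tfrac\eta2\|h\| .
$$
The Poisson formula gives $N_{g_\epsilon}-N^0_{g_\epsilon}=\int g(s)(f^+-f^0)(\cdot,s+\ii\epsilon)ds$. For $\im\omega=\epsilon$, \eqref{Duh} yields first $|f^+|^2\le\|h\|^2/(2\epsilon)$ and then $\|f^+-f^0\|\le\|h\|^3/(4\epsilon^2)$. Altogether,
\be\label{nonlin}
\|N_g-N_g^0\|\le\Big(\eta+\frac{\|h\|^2}{4\epsilon^2}\Big)\|h\| .
\ee

For the solution of \eqref{MF}, write $z=N_g^0+F$, where $N_g^0$ is computed from $h=K\cW z$. This is a linear Volterra equation for $z$ with forcing $F$. Extend $F$ by zero beyond $T$ and take Laplace transforms. Then \eqref{resolvent} and the Paley--Wiener theorem give $\|z\|_T\le C_0\|F\|_T$. We estimate $F=(z-N_g)+(N_g-N_g^0)$ by \eqref{resp2} and \eqref{nonlin}. Since $\|h(\cdot,x)\|\le M\|z\|_T$ for every $x$, we obtain
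$$
\|z\|_T\le C_0(2\pi g(0))^{1/2}\cE+C_0M\Big(\eta+\frac{M^2\|z\|_T^2}{4\epsilon^2}\Big)\|z\|_T .
$$
Choose $\epsilon$, and then $z_0>0$, so that the last term is at most $\frac12\|z\|_T$ whenever $\|z\|_T\le z_0$. For such $T$ we have $\|z\|_T\le2C_0(2\pi g(0))^{1/2}\cE$. If $\cE$ is small, this bound is less than $z_0$. Since $\|z\|_T$ is continuous in $T$ and vanishes at $T=0$, the bound then holds for all $T$.
\end{proof}

We can now state the main result of this section.

\begin{thm}\label{thm.stable}
Let $K\in(K_c^-,K_c^+)$.
\begin{enumerate}
\item[(a)] If $g$ is H\"older continuous on $\R$, there are $\cE_0,C>0$ such that every solution of \eqref{MF} with $\cE\le\cE_0$ satisfies
\be\label{damping}
\int_0^\infty\|h(t)\|_{L^2(I)}^2dt\le C\cE^2,\qquad\lim_{t\to\infty}d(\mu_t,\mu_u)=0 .
\ee
\item[(b)] In each of the following cases, \eqref{damping} holds for all data with $\cE<\infty$: (i) $\cW$ is semidefinite; (ii) $\hat g\ge0$ and $|K|<K_*$; (iii) $g$ is a Cauchy density.
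\item[(c)] If $\cW$ is semidefinite and $|K|<K_*$, then for every $\mu_0\in\cM_g$,
$$
\int_0^\infty\|h(t)\|_{L^2(I)}^2dt\le\frac{|K|\,\|\cW\|\log4}{1-|K|/K_*} .
$$
\end{enumerate}
\end{thm}

\begin{proof}
Part (c) follows from \eqref{sector} and \eqref{work}, since $\beta=0$ and $|\alpha|=|K|\,\|\cW\|$.

The integral bound in (a) is Lemma~\ref{lem.local}. In (b) it follows from Lemma~\ref{lem.global}, whose hypothesis we now check. In case (i), $\beta=0$ and $\frac\pi2\alpha g(0)<1$. In case (ii), $q\ge q_*$ and Lemma~\ref{lem.q} applies. In case (iii), $|D(\ii\omega)|^2=\pi^2g(0)g(\omega)$. So $q(\omega)$ is a convex combination of $1$ and the positive number $(1-K/K_c^+)(1-K/K_c^-)$.

It remains to prove convergence. Let $l\ge1$, and let $\psi$ be smooth and compactly supported in $\{g>0\}$. Then $\psi_-$ is bounded and $|\psi|^2\le Cg$. By Lemma~\ref{lem.resp}, the function $m(t,x)=\int\psi c_l\,d\omega$ belongs to $L^2(\R^+\times I)$. It is Lipschitz in $t$ uniformly in $x$, so $\|m(t)\|_{L^2(I)}\to0$. The functions $\psi/g$ are dense in $L^1(g\,d\omega)$. Hence $\int_G\phi(\omega,x)e^{\ii l\theta}d\mu_t\to0$ for every bounded $\phi$ and every $l\neq0$. Since the $(\omega,x)$-marginal is fixed, $\mu_t\to\mu_u$ weakly.
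\end{proof}

\begin{rem}
For $W\equiv1$, part (c) says that the mean field order parameter is square integrable in time for all $0<K<K_c$ and all initial phase distributions. This removes both the restriction \eqref{Kec} and the finite energy assumption from the corresponding conclusion of \cite[Theorem~1]{Die16}.
\end{rem}

\section{Finite networks}\label{sec.finite}

\subsection{Convergent graph sequences}

\begin{df}
The KM \eqref{KM} is called uniformly incoherent if
$$
\Delta(n,T):=\sup_{\theta(0)\in\SS^n}\frac1T\int_0^Td(\mu^n_t,\mu_u)dt\to0\qquad\mbox{as}\quad\min\{n,T\}\to\infty .
$$
\end{df}

Averaging in time is necessary here. Already for $K=0$ and rationally independent frequencies, every trajectory returns arbitrarily close to full synchrony.

We first show that a weak field forces incoherence.

\begin{lem}\label{lem.free}
There are numbers $\gamma_n(\tau)$ with $\lim_{\tau\to\infty}\limsup_{n\to\infty}\gamma_n(\tau)=0$ such that every solution of \eqref{KM} satisfies, for $T\ge\tau>0$,
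$$
\frac1T\int_0^Td(\mu^n_t,\mu_u)dt\le\gamma_n(\tau)+\frac\tau T+\frac\tau T\int_0^T\|h^n(t)\|_{L^1}dt .
$$
\end{lem}

\begin{proof}
Let $\gamma_n(\tau)$ be the value of $\Delta(n,\tau)$ for $K=0$. On an interval $[s,s+\tau]$, compare the solution with the free rotation started from $\theta(s)$. The two empirical measures are within distance $\int_s^{s+\tau}\|h^n\|_{L^1}dt$. Summing over consecutive intervals, and using $d\le1$ on the remainder, gives the inequality.

By Corollary~\ref{cor.MF}, it remains to consider \eqref{MF} with $K=0$. For bounded $\phi$ and $l\ne0$,
$$
\int_G\phi(\omega,x)e^{\ii l\theta}d\mu_t=\int_\R e^{\ii l\omega t}F(\omega)g(\omega)d\omega\qquad\mbox{with}\quad|F|\le\|\phi\|_\infty .
$$
By Plancherel's theorem, this function of $t$ is bounded in $L^2(\R)$ uniformly in $\mu_0$. Fix $\epsilon>0$. By the Arzel\`a--Ascoli and Fej\'er theorems, there are finitely many functions $\sum_{|l|\le N}\phi_l(\omega,x)e^{\ii l\theta}$, with bounded $\phi_l$, that approximate every test function in the definition of $d$ within $\epsilon$ in $L^1(\mu)$, simultaneously for all $\mu\in\cM_g$. Hence $\tau^{-1}\int_0^\tau d(\mu_t,\mu_u)dt\le2\epsilon+C_\epsilon\tau^{-1/2}$, uniformly in $\mu_0$.
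\end{proof}

For the converse we need partially locked states. Their form is classical; see \cite{Str00} and, for graphs, \cite{CM2}. The next lemma gives their existence at any distance from the transition points.

\begin{lem}\label{lem.locked}
If $|K|>K_*$, then \eqref{MF} has a stationary solution $\mu_*\in\cM_g$ with $\mu_*\ne\mu_u$.
\end{lem}

\begin{proof}
Choose $\kappa\in\{K,-K\}$ so that $\kappa\cW$ has an eigenvalue greater than $2/(\pi g(0))$. Let $F$ be the odd function given for $s>0$ by
$$
F(s)=\int_{-s}^sg(\omega)\sqrt{1-\omega^2/s^2}\,d\omega .
$$
It is an increasing homeomorphism of $\R$ onto $(-1,1)$, and $F(s)\sim\frac\pi2g(0)s$ as $s\to0$. The function $V(\xi)=\int_0^\xi F^{-1}(s)ds\in[0,\infty]$ is convex and lower semicontinuous on $[-1,1]$. Since $\cW$ is compact, the functional
$$
J(\phi)=\int_IV(\phi)dx-\frac\kappa2(\cW\phi,\phi)
$$
attains its minimum on the weakly compact set of real functions with $|\phi|\le1$. Eigenfunctions of $\cW$ with nonzero eigenvalue are bounded, and $V(\xi)\sim\xi^2/(\pi g(0))$ as $\xi\to0$. Testing $J$ on a small multiple of the chosen eigenfunction shows that the minimum is negative. So a minimizer $\phi$ is nonzero.

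Compare $\phi$ with $(1-\epsilon)\phi+\epsilon\tilde\phi$, use the convexity of $V$, and let $\epsilon\to0$. We find that $\phi$ minimizes $\tilde\phi\mapsto\int_I(V(\tilde\phi)-\tilde\phi\,\kappa\cW\phi)dx$. Pointwise minimization gives $\phi=F(\kappa\cW\phi)$.

Put $h=K\cW\phi$ and consider $\dot\theta=\omega-h(x)\sin\theta$. For $|\omega|>|h(x)|$, let $\mu_*^{\omega,x}$ be the invariant law, whose density is proportional to $|\omega-h(x)\sin\theta|^{-1}$. Under this law $\cos\theta$ has mean zero. For $|\omega|<|h(x)|$, let $\mu_*^{\omega,x}$ be the point mass at the equilibrium where $\cos\theta$ has the sign of $\kappa\cW\phi(x)$. In both cases the mean of $\sin\theta$ is odd in $\omega$. Since $g$ is even, $z=F(\kappa\cW\phi)=\phi$. Thus $h=K\cW z$, and $\mu_*$ is a stationary solution with $z\ne0$.
\end{proof}

\begin{thm}\label{thm.main}
Assume \eqref{assume}.
\begin{enumerate}
\item[(a)] If the function $q_*$ in \eqref{def-q} is positive a.e., then \eqref{KM} is uniformly incoherent.
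\item[(b)] If $|K|>K_*$, then it is not. In fact, $\inf_{T>0}\liminf_{n\to\infty}\Delta(n,T)>0$.
\item[(c)] Suppose that $\hat g\ge0$, or that $\cW$ is semidefinite and $g(\omega)<g(0)$ for $\omega\neq0$. Then \eqref{KM} is uniformly incoherent if and only if $|K|\le K_*$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $R_n(T)=\sup_{\theta(0)}T^{-1}\int_0^T\|h^n\|_{L^1}dt$. By Corollary~\ref{cor.MF} and Lemma~\ref{lem.all},
$$
\lim_{\tau\to\infty}\limsup_{n\to\infty}R_n(\tau)=0 .
$$
The supremum runs over all initial conditions, so we may restart the solution at multiples of $\tau$. This gives $R_n(T)\le R_n(\tau)+(M+|K|\delta_n)\tau/T$. Hence $R_n(T)\to0$ as $\min\{n,T\}\to\infty$, and Lemma~\ref{lem.free} completes the proof.

(b) Let $\mu_*$ be given by Lemma~\ref{lem.locked}. There are initial phases with $\mu_0^n\to\mu_*$. To construct them, partition $\R\times I$ into small rectangles. By \eqref{assume}, the fraction of nodes in each rectangle converges to its mass. Assign phases to these nodes so that their empirical law approximates the conditional phase law of $\mu_*$ on the rectangle. A diagonal argument over finer partitions gives the required data. By Lemma~\ref{lem.MF}, $\liminf_n\Delta(n,T)\ge d(\mu_*,\mu_u)>0$ for every $T$.

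(c) Combine (a), (b), and Lemma~\ref{lem.q}.
\end{proof}

As a consequence, the mean field approximation holds on average with no bound on the time horizon.

\begin{cor}
If \eqref{KM} is uniformly incoherent and $\mu^n_0\to\mu_0$ weakly, then
$$
\lim_{n\to\infty}\ \sup_{T>0}\ \frac1T\int_0^Td(\mu_t^n,\mu_t)dt=0 .
$$
\end{cor}

\begin{proof}
Given $\epsilon>0$, choose $N$ such that $\Delta(n,T)\le\epsilon$ for $n,T\ge N$. Letting $n\to\infty$ in Lemma~\ref{lem.MF} shows that $T^{-1}\int_0^Td(\mu_t,\mu_u)dt\le\epsilon$ for $T\ge N$. The triangle inequality now handles $T\ge N$, and Lemma~\ref{lem.MF} handles $T\le N$.
\end{proof}

The threshold in Theorem~\ref{thm.main} has to be symmetric in $K$. Indeed, \eqref{KM} is invariant under $(t,\theta,K)\mapsto(-t,-\theta,-K)$, so $\Delta(n,T)$ is even in $K$. For semidefinite $\cW$, the rest of the interval between $K_c^-$ and $K_c^+$ is recovered by discarding a null set of initial conditions.

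\begin{thm}\label{thm.ae}
Assume \eqref{assume}, and suppose that $K\cW$ is negative semidefinite. Then
$$
\lim_{n\to\infty}\ \operatorname*{ess\,sup}_{\theta(0)\in\SS^n}\ \limsup_{T\to\infty}\frac1T\int_0^Td(\mu^n_t,\mu_u)dt=0 .
$$
\end{thm}

\begin{proof}
The vector field of \eqref{KM} has divergence $-nK(\cW_nu^n,u^n)$. The Jacobian of the time-$T$ map has mean one on $\SS^n$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $\theta(0)$ this Jacobian is at most $T^2$ for all large integers $T$. Thus, for any $K$ and almost every $\theta(0)$,
\be\label{volume}
\liminf_{T\to\infty}\frac1T\int_0^TK(\cW_nu^n,u^n)dt\ge0 .
\ee
Under our hypothesis, $\|K\cW u^n\|_{L^2}^2\le-MK(\cW u^n,u^n)$. So \eqref{volume} and \eqref{assume} give
$$
\limsup_{T\to\infty}\frac1T\int_0^T\|h^n\|_{L^1}dt\le|K|\delta_n+(M|K|\delta_n)^{1/2}.
$$
It remains to apply Lemma~\ref{lem.free}.
\end{proof}

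\subsection{The complete graph}

In \eqref{classKM} all oscillators feel the same field. Lemma~\ref{lem.sum} can then be applied directly to the finite system, and it gives the optimal rate.

\begin{thm}\label{thm.rate}
Let $\omega_1,\omega_2,\dots$ be independent with density $g$, and let $0<K<2/(\pi g(0))$. There are a constant $C=C(K,g(0))$ and random variables $Z_n=Z_n(\omega_1,\dots,\omega_n)\ge0$ with $\E Z_n\le1$ such that every solution of \eqref{classKM} satisfies
$$
\frac1T\int_0^Tr(t)^2dt\le C\Big(\frac1T+\frac{Z_n}n\Big)\qquad\mbox{for all }T>0 .
$$
Conversely, for almost every initial condition, $\liminf_{T\to\infty}T^{-1}\int_0^Tr^2dt\ge1/n$.
\end{thm}

\begin{proof}
The lower bound is \eqref{volume}, because $(\cW_nu^n,u^n)=r^2-1/n$.

For the upper bound, apply Section~\ref{sec.field} to $h=Kn^{-1}\sum_je^{\ii\theta_j}$. Put $S=\int\Lambda\,d\omega=\frac\pi2K^2\int_0^Tr^2dt$. By parts (c) and (b) of Lemma~\ref{lem.sum},
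$$
\frac{2S}{\pi K}=\frac1n\sum_{j=1}^n\int_0^T\re(\bar he^{\ii\theta_j})dt\le\log4+\frac{2T}n+\frac1n\sum_{j=1}^nU(\omega_j+2\ii/n).
$$
Let $\chi_n=n^{-1}\sum_j\delta_{\omega_j}-g(\omega)d\omega$. Since $\int U(\omega+2\ii/n)g\,d\omega\le g(0)S$, we have
\be\label{rate1}
\Big(\frac2{\pi K}-g(0)\Big)S\le\log4+\frac{2T}n+\int_\R U(\omega+2\ii/n)d\chi_n(\omega).
\ee
The coefficient on the left is positive.

To estimate the last term, put $V_y(\omega)=\partial_yU(\omega+\ii y)$ and $\phi_y=P_y*\chi_n$. We have $V_{2y}=P_y*V_y$, and $U(\cdot+\ii y)\to0$ uniformly as $y\to\infty$. Hence
\be\label{rate2}
\int_\R U(\omega+2\ii/n)d\chi_n=-2\int_{1/n}^\infty\int_\R V_y\phi_y\,d\omega dy .
\ee
From $|\partial_yP_y|\le P_y/y$ we get $\|V_y\|_1\le S/y$. Lemma~\ref{lem.sum}(b) gives $V_y\ge-T$. By Plancherel's theorem and the inequality $\xi^2e^{-2y|\xi|}\le y^{-1}|\xi|e^{-y|\xi|}$,
$$
\|V_y\|_2^2\le\frac1y\int_\R(P_{y/2}*\Lambda)(-V_{y/2})d\omega\le\frac{TS}y .
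$$
Therefore $\|V_y\|_{4/3}\le\|V_y\|_1^{1/2}\|V_y\|_2^{1/2}\le T^{1/4}(S/y)^{3/4}$. By H\"older's inequality, \eqref{rate2} is at most
$$
2S^{3/4}(T/n)^{1/4}Y_n,\qquad\mbox{where}\quad Y_n:=n^{1/4}\int_{1/n}^\infty y^{-3/4}\|\phi_y\|_4\,dy .
$$
Note that $Y_n$ depends only on the frequencies. Young's inequality applied to \eqref{rate1} now yields
$$
S\le C\big(1+(1+Y_n^4)\,T/n\big).
$$

It remains to bound $\E Y_n^4$ uniformly in $n$. The value $\phi_y(\omega)$ is the average of $n$ independent centered random variables. They are bounded by $(\pi y)^{-1}$ and have variance at most $g_y(\omega)/(\pi y)$, where $g_y=P_y*g\le g(0)$. Hence
$$
\E\phi_y(\omega)^4\le\frac{3g_y(\omega)^2}{(\pi ny)^2}+\frac{g_y(\omega)}{(\pi ny)^3} .
$$
Integrating in $\omega$ gives $\E\|\phi_y\|_4^4\le C(ny)^{-2}$ for $y\ge1/n$. By Minkowski's inequality,
$$
(\E Y_n^4)^{1/4}\le Cn^{-1/4}\int_{1/n}^\infty y^{-5/4}dy=4C .
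$$
We take $Z_n=(1+Y_n^4)/\E(1+Y_n^4)$.
\end{proof}

\begin{rem}
This proof uses neither the symmetry nor the unimodality of $g$. It applies to every bounded density, with $\|g\|_\infty$ in place of $g(0)$.
\end{rem}

\section{Examples}\label{sec.ex}

Let $0\le W\le1$ and $0<p_n\le1$ with $np_n\to\infty$. Join nodes $i<j$ independently, with probability $p_n$ times the mean of $W$ over the corresponding cell of $I^2$, and give each edge the weight $p_n^{-1}$. For fixed sign vectors $s,s'$ and $0<\epsilon<1$, Bernstein's inequality bounds the probability that
$$
\Big|n^{-2}\sum_{i,j}(W_{nij}-\E W_{nij})s_is_j'\Big|>\epsilon
$$
by $2e^{-c\epsilon^2n^2p_n}$. There are $4^n$ pairs $(s,s')$, and the mean kernels converge to $W$ in $L^1(I^2)$. By the Borel--Cantelli lemma, $\delta_n\to0$ almost surely. Thus each example below covers both dense and sparse random graphs. The eigenvalues are taken from \cite[\S5]{CM1}.

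\subsection{Erd\H{o}s--R\'enyi graphs}

For $W\equiv p$, the operator $\cW$ is positive semidefinite with norm $p$. For every $g$ with a strict maximum, the network is almost surely uniformly incoherent exactly when
$$
|K|\le\frac2{\pi g(0)p} .
$$
Theorem~\ref{thm.ae} covers all $K<0$ for almost every initial condition. Theorem~\ref{thm.stable}(b) applies for all $K<K_c^+$.

\subsection{Small-world graphs}

Identify $I$ with a circle of length one. Let $W=1-p$ for pairs at distance at most $\varrho$, and $W=p$ otherwise, where $0\le p<1/2$ and $0<\varrho<1/2$. The case $p=0$ is the $k$-nearest-neighbor graph. Here $\|\cW\|=\zeta_{max}=2\varrho+p-4p\varrho$, and $\cW$ also has negative eigenvalues. For Gaussian, Cauchy, or Laplace frequencies we have $\hat g\ge0$. The network is then uniformly incoherent exactly when
$$
|K|\le\frac2{\pi g(0)(2\varrho+p-4p\varrho)} .
$$
For these densities, the incoherent state of the mean field equation attracts small perturbations on all of $(K_c^-,K_c^+)$. For Cauchy frequencies, it attracts all data with $\cE<\infty$ on this interval.

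\subsection{Exponential coupling on a ring}

Let $W(x,y)=e^{-\kappa\operatorname{dist}(x,y)}$ on the same circle, with $\kappa>0$. All eigenvalues of $\cW$ are positive. The conclusions for Erd\H{o}s--R\'enyi graphs therefore carry over, with
$$
K_*=K_c^+=\frac{\kappa}{\pi g(0)(1-e^{-\kappa/2})} .
$$

\section{Discussion}\label{sec.disc}

The transition points of \cite{CM1} come from linearizing the equation for an infinite network. We have shown that they also delimit nonlinear stability and, for a large class of models, the behavior of every trajectory of a finite network over unlimited times. The mechanism is visible in Lemma~\ref{lem.sum}. A self-consistent field must contract the phases at a rate fixed by the coupling, while the sum rule limits how much contraction is available over all frequencies. Below the threshold these two requirements are incompatible. Theorem~\ref{thm.rate} turns this into the $n^{-1/2}$ law for the order parameter, in the mean square sense.

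Several questions remain open. Suppose that $\cW$ has eigenvalues of both signs and $\hat g$ changes sign. Then Theorem~\ref{thm.stable}(a) still covers the whole interval $(K_c^-,K_c^+)$ for H\"older $g$, but our global results require positivity of $q$ or $q_*$. We do not know whether uniform incoherence always extends to $|K|<K_*$ in this case. We have obtained a rate in $n$ only for the complete graph. Finally, Theorem~\ref{thm.main}(b) produces coherent trajectories on arbitrarily long time intervals as $n\to\infty$. It does not show that a fixed large network with $K>K_c^+$ stays partially locked forever.

\end{document}
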